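\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\av}{\operatorname{av}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\sffamily Convergence and Divergence of the\\
Simultaneous Algebraic Reconstruction Technique}
\author{Claude}
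\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The convergence problem for the original, view-by-view form of the
simultaneous algebraic reconstruction technique (SART) is settled in
the negative. Among nonnegative systems with prescribed column sums
and at least three unknowns, the method is stable on all consistent
problems exactly when the column sums of the views are proportional.
Otherwise, there is a system on which it diverges for all view orders
and all nonsummable relaxation sequences. In continuous fan-beam and
cone-beam tomography, the method is shown to converge when the sources
lie in a hyperplane away from the reconstruction region, and to be
exponentially unstable when a line containing exactly two sources
crosses that region.
\end{abstract}

\section{Introduction}

The simultaneous algebraic reconstruction technique was proposed by
Andersen and Kak in 1984 \cite{Ande84} and has become a standard
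iterative method in computed tomography
\cite{Cens02,Jian03a,Mare18,Muel99,Wang04}. It corrects the image one
view at a time, and normalizes each correction by the row and column
sums of the current view.

\begin{definition}
\label{d:sart}
Fix an integer $m\geq 2$ and $\varepsilon\in\left]0,1\right]$, and set
$I=\{1,\ldots,m\}$. A \emph{schedule} consists of permutations
$(\pi_n)_{n\in\NN}$ of $I$ and parameters $(\lambda_n)_{n\in\NN}$ in
$\left]0,2-\varepsilon\right]$ such that
$\Lambda_n=\sum_{k<n}\lambda_k\to+\infty$. For every $i\in I$, let
$A_i$ be a nonnegative matrix with $N$ columns and no zero row or
column, and let $W_i$ and $V_i$ be the diagonal matrices of its row
sums and column sums. The \emph{SART step} with view $i$, data $b_i$,
and parameter $\lambda$ is
\begin{equation}
\label{e:sart}
x\mapsto x+\lambda V_i^{-1}A_i^\top W_i^{-1}(b_i-A_ix).
\end{equation}
In a \emph{SART sequence}, $x_{n+1}$ is obtained from $x_n$ by
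performing the steps with views $\pi_n(1),\ldots,\pi_n(m)$ and
parameter $\lambda_n$.
\end{definition}

Convergence was established in \cite{Cens02,Jian03a} for the version
in which all the rays form a single block. For several blocks, the
results of \cite{Cens02,Jian03b,Wang04} apply to a modified method, in
which $V_1,\ldots,V_m$ are replaced by one matrix. The obstacle in
\eqref{e:sart} is that each step is an averaged nonexpansive operator
for a norm of its own. To our knowledge, it has remained open whether
the sequences of Definition~\ref{d:sart} converge, even for consistent
data and small relaxation parameters.

We show that they need not even be bounded. The tools are developed in
Section~\ref{sec:2}. In Section~\ref{sec:3}, we determine exactly
which column sums guarantee stability (Theorem~\ref{t:1}), and we give
a parallel-beam scan of four pixels on which the cyclic method
diverges for every relaxation parameter (Proposition~\ref{p:pixels}).
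In Section~\ref{sec:4}, we prove that the continuous form of the method
is exponentially unstable in ordinary circular fan-beam and cone-beam
scans (Theorem~\ref{t:2}).

Data will always be consistent, that is, $b_i=A_i\overline{x}$ for some
$\overline{x}\in\RR^N$. Given a schedule, an \emph{orbit} of a family
$(P_i)_{i\in I}$ of linear operators on a vector space is a sequence
such that
\begin{equation}
\label{e:orbit}
(\forall n\in\NN)\quad
e_{n+1}=(\Id-\lambda_nP_{\pi_n(m)})\cdots
(\Id-\lambda_nP_{\pi_n(1)})e_n.
\end{equation}
Thus, the errors $e_n=\overline{x}-x_n$ of a SART sequence form an
orbit of the operators
\begin{equation}
\label{e:P}
P_i=V_i^{-1}A_i^\top W_i^{-1}A_i.
\end{equation}
All vector spaces are real, and $\one=(1,\ldots,1)^\top$.

\section{Products of relaxed linear operators}
\label{sec:2}

Orbits converge when the operators are averaged with respect to a
common scalar product.

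\begin{proposition}
\label{p:conv}
Let $(P_i)_{i\in I}$ be self-adjoint operators on a Hilbert space such
that $0\leq P_i\leq\Id$. Then, for every schedule, every orbit
$(e_n)_{n\in\NN}$ converges strongly to a point in
$\bigcap_{i\in I}\ker P_i$.
\end{proposition}
\begin{proof}
The seminorms $|u|_i=\scal{P_iu}{u}^{1/2}$ satisfy
$\|P_iu\|\leq|u|_i\leq\|u\|$. Hence
\begin{equation}
\label{e:av}
\|u-\lambda P_iu\|^2\leq\|u\|^2-\lambda(2-\lambda)|u|_i^2.
\end{equation}
Set $u_{n,1}=e_n$,
$u_{n,k+1}=u_{n,k}-\lambda_nP_{\pi_n(k)}u_{n,k}$ for $k\in I$, and
$d_n=\sum_{k\in I}|u_{n,k}|_{\pi_n(k)}$. Adding the inequalities
\eqref{e:av} along the composition \eqref{e:orbit} and using the
Cauchy--Schwarz inequality, we get
\begin{equation}
\|e_{n+1}\|^2\leq\|e_n\|^2-\frac{\varepsilon}{m}\lambda_nd_n^2.
\end{equation}
Thus $(\|e_n\|)_{n\in\NN}$ decreases and
$\sum_{n\in\NN}\lambda_nd_n^2<+\infty$. Since
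$\|u_{n,k}-e_n\|\leq2\sum_{l<k}|u_{n,l}|_{\pi_n(l)}$, we have
$|e_n|_i\leq2d_n$ for every $i\in I$. Consequently, for all $n$ and
$j$ in $\NN$,
\begin{equation}
\label{e:cross}
|\scal{e_n-e_{n+1}}{e_j}|
\leq\lambda_n\sum_{k\in I}|u_{n,k}|_{\pi_n(k)}\,|e_j|_{\pi_n(k)}
\leq2\lambda_nd_nd_j.
\end{equation}
Given integers $p<q$, let $j$ minimize $d_j$ over $\{p,\ldots,q\}$.
For $l\in\{p,q\}$, \eqref{e:cross} gives
\begin{equation}
\|e_l-e_j\|^2=\|e_l\|^2-\|e_j\|^2-2\scal{e_l-e_j}{e_j}
\leq\|e_p\|^2-\|e_q\|^2+4\sum_{n\geq p}\lambda_nd_n^2.
\end{equation}
The right-hand side tends to $0$ as $p\to+\infty$, uniformly in $q$.
So $(e_n)_{n\in\NN}$ is a Cauchy sequence; let $e$ be its limit. Since
$\Lambda_n\to+\infty$, we have $\varliminf d_n=0$. Therefore $|e|_i=0$
and $P_ie=0$ for every $i\in I$.
\end{proof}

\begin{remark}
In finite dimension, results of this type underlie
\cite{Cens02,Jian03b}. Adding averagedness inequalities along a
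composition is the technique of \cite[Proposition~2.4]{Comb15}. The
passage to strong convergence is in the spirit of Sakai's theorem on
quasi-periodic products of orthogonal projections \cite{Saka95}.
\end{remark}

Two oblique projections of rank one may obey an analogue of
\eqref{e:av} in which the squared norm is replaced by an indefinite
quadratic form. Adding along the composition then produces growth.

\begin{proposition}
\label{p:div}
Let $u_1$ and $u_2$ be points in a vector space $X$, and let $\ell_1$
and $\ell_2$ be linear forms on $X$ such that
\begin{equation}
\label{e:kappa}
\ell_1(u_1)=\ell_2(u_2)=1\quad\text{and}\quad
\ell_1(u_2)=\ell_2(u_1)=\kappa>1.
\end{equation}
Set $R_i=\ell_i(\cdot)u_i$ and
$Q=\ell_1^2+\ell_2^2-2\kappa\ell_1\ell_2$. Let $\lambda\in[0,2]$, let
$\{i,j\}=\{1,2\}$, and let $e\in X$. Then:
\begin{enumerate}
\item
\label{p:divi}
$Q(e-\lambda R_ie)=Q(e)+(\kappa^2-1)\lambda(2-\lambda)\ell_i(e)^2$.
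\item
\label{p:divii}
$Q\big((\Id-\lambda R_j)(\Id-\lambda R_i)e\big)\geq
\big(1+(\kappa-1)\lambda(2-\lambda)\big)Q(e)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:divi}: We have
\begin{equation}
\label{e:Q}
Q=(\ell_j-\kappa\ell_i)^2-(\kappa^2-1)\ell_i^2.
\end{equation}
The operator $\Id-\lambda R_i$ leaves the value of
$\ell_j-\kappa\ell_i$ unchanged and multiplies that of $\ell_i$ by
$1-\lambda$.

\ref{p:divii}: Set $\xi=\ell_i(e)$ and
$\zeta=\ell_j(e-\lambda R_ie)=\ell_j(e)-\lambda\kappa\xi$. By
\ref{p:divi}, the left-hand side equals
$Q(e)+(\kappa^2-1)\lambda(2-\lambda)(\xi^2+\zeta^2)$. Since
$|\lambda-1|\leq1$, \eqref{e:Q} yields
\begin{equation}
Q(e)=\big(\zeta+(\lambda-1)\kappa\xi\big)^2-(\kappa^2-1)\xi^2
\leq\xi^2+\zeta^2+2\kappa|\xi\zeta|
\leq(\kappa+1)(\xi^2+\zeta^2),
\end{equation}
and the inequality follows.
\end{proof}

\begin{remark}
\label{r:scale}
Suppose only that $\ell_1(u_1)=\ell_2(u_2)=1$ and
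$\ell_1(u_2)\ell_2(u_1)=\kappa^2$, with $\kappa>1$. Replacing
$(u_2,\ell_2)$ by $(\sigma u_2,\ell_2/\sigma)$, where
$\sigma=\kappa/\ell_1(u_2)$, leaves $R_2$ unchanged and gives
\eqref{e:kappa}. The idea of proving divergence with an indefinite
quadratic form goes back to the Ostrowski--Reich theorem on relaxation
methods \cite{Ostr54,Reic49}.
\end{remark}

For a fixed order and a constant parameter, the sign of a determinant
is enough.

\begin{lemma}
\label{l:det}
Let $X$ have dimension $m$. For every $i\in I$, let
$R_i=\ell_i(\cdot)u_i$, where $u_i\in X$ and $\ell_i$ is a linear form.
Suppose that $G=[\ell_i(u_j)]_{i,j\in I}$ satisfies $\det G<0$, and let
$\lambda>0$. Then the product of the operators
$(\Id-\lambda R_i)_{i\in I}$, taken in any order, has a real eigenvalue
greater than $1$.
\end{lemma}
\begin{proof}
Relabeling does not affect $\det G$, so we may consider
$T=(\Id-\lambda R_m)\cdots(\Id-\lambda R_1)$. For $e\in X$, we have
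$e-Te=\lambda\sum_{i\in I}\xi_iu_i$, where
$\xi_i=\ell_i(e)-\lambda\sum_{j<i}G_{ij}\xi_j$. As $G$ is invertible,
$(u_i)_{i\in I}$ is a basis. In it, the matrix of $\Id-T$ is
$\lambda(\Id+\lambda L)^{-1}G$, where $L$ is the strictly lower
triangular part of $G$. Hence the monic polynomial
$\zeta\mapsto\det(\zeta\Id-T)$ takes the value $\lambda^m\det G<0$ at
$\zeta=1$.
\end{proof}

\section{Discrete systems}
\label{sec:3}

The column sums of a view record how strongly it illuminates each
pixel. Their proportionality from one view to another is the
\emph{subset balance} condition of Hudson and Larkin \cite{Huds94}. It
turns out to be the exact condition on column sums for the stability
of SART.

\begin{theorem}
\label{t:1}
Let $N\geq3$, let $(v_i)_{i\in I}$ be vectors in
$\left]0,+\infty\right[^N$, and let $\mathcal A$ be the class of
families $(A_i)_{i\in I}$ as in Definition~\ref{d:sart} such that
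$A_i^\top\one=v_i$ for every $i\in I$. The statements below are
equivalent.
\begin{enumerate}
\item
\label{t:1i}
The vectors $(v_i)_{i\in I}$ are proportional.
\item
\label{t:1ii}
For every family in $\mathcal A$, every $\overline{x}\in\RR^N$, and
every schedule, every SART sequence converges to a solution of the
system $(\forall i\in I)$ $A_ix=A_i\overline{x}$.
\item
\label{t:1iii}
For every family in $\mathcal A$ and every $\overline{x}\in\RR^N$,
there is a schedule for which the SART sequence with $x_0=0$ is
bounded.
\end{enumerate}
More precisely, if \ref{t:1i} fails, there exist a family in
$\mathcal A$ consisting of injective matrices, an image
$\overline{x}\in\left]0,+\infty\right[^N$, and $c>0$ such that, for
every schedule, the SART sequence with $x_0=0$ satisfies
\begin{equation}
\label{e:growth}
(\forall n\in\NN)\quad\|x_n-\overline{x}\|\geq c\exp(c\Lambda_n).
\end{equation}
\end{theorem}
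\begin{proof}
Multiplying $A_i$ by a positive scalar does not change the operator
$P_i$ of \eqref{e:P}. We may therefore assume that $\one^\top v_i=1$
for every $i\in I$.

\ref{t:1i}$\Rightarrow$\ref{t:1ii}: The matrices $V_i$ are now equal
to one matrix $V$, and each $P_i$ is self-adjoint for the scalar
product $\scal{x}{y}=x^\top Vy$. Write $A_i=[a_{rj}]$. By the
Cauchy--Schwarz inequality,
\begin{equation}
0\leq\scal{P_ix}{x}
=\sum_r\frac{\big(\sum_ja_{rj}x_j\big)^2}{\sum_ja_{rj}}
\leq\sum_r\sum_ja_{rj}x_j^2=\scal{x}{x}.
\end{equation}
This also shows that $\ker P_i=\ker A_i$, and
Proposition~\ref{p:conv} applies.

The implication \ref{t:1ii}$\Rightarrow$\ref{t:1iii} is clear. It
remains to establish \eqref{e:growth} when, say, $v_1\neq v_2$.

\emph{Step 1: two directions.}
On $Z=\{z\in\RR^N\mid\one^\top z=0\}$, consider the scalar products
$g_i(z,z')=z^\top V_i^{-1}z'$, $i\in\{1,2\}$. They are not
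proportional. Indeed, suppose that $g_1=\sigma g_2$ and set
$\delta_j=1/v_{1,j}-\sigma/v_{2,j}$. Testing on differences of
coordinate vectors gives $\delta_j+\delta_k=0$ for all $j\neq k$. Since
$N\geq3$, every $\delta_j$ vanishes, and the normalization forces
$v_1=v_2$.

By simultaneous diagonalization, there exist $p$ and $q$ in $Z$ which
are $g_1$-orthonormal and $g_2$-orthogonal, and such that
$\alpha=g_2(p,p)>\beta=g_2(q,q)$. Take
$\tau\in\left]0,(\alpha-\beta)/(\alpha+\beta)\right[$, and set
$z_1=p+q$ and $z_2=(1-\tau)p+(1+\tau)q$. Then
$g_1(z_1,z_2)=g_1(z_1,z_1)=2$ and
\begin{equation}
g_2(z_1,z_2)-g_2(z_2,z_2)=\tau(\alpha-\beta)-\tau^2(\alpha+\beta)>0.
\end{equation}
After multiplying $z_1$ and $z_2$ by positive scalars, we thus have
\begin{equation}
\label{e:z}
g_1(z_1,z_1)=g_2(z_2,z_2)=1\quad\text{and}\quad
g_1(z_1,z_2)\,g_2(z_1,z_2)>1.
\end{equation}
Set $z_i=0$ for $i\geq3$, and let $R_i$ be the operator induced by
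$V_i^{-1}z_iz_i^\top$ on $X=\RR^N/\RR\one$. By \eqref{e:z} and
Remark~\ref{r:scale}, $R_1$ and $R_2$ are as in
Proposition~\ref{p:div}. Let $u_1$, $u_2$, $\kappa$, and $Q$ be the
corresponding objects. We also regard $Q$ as a quadratic form on
$\RR^N$. Since $Q(u_2-\kappa u_1)=(\kappa^2-1)^2$ and $Q$ is invariant
under translations along $\one$, there exists
$\overline{x}\in\left]0,+\infty\right[^N$ with $Q(\overline{x})>0$.

\emph{Step 2: the matrices.}
Choose $\theta\in\left]0,1/4\right]$ so that all the vectors
$v_i\pm\sqrt\theta z_i$ are nonnegative. Set
$\omega=\frac12\ln(1+(\kappa-1)\theta)$,
$\eta=\min\{1/4,\omega/(8m)\}$, and
\begin{equation}
A_i=\begin{bmatrix}
\frac{1-\eta}{2}(v_i+\sqrt\theta z_i)^\top\\[1mm]
\frac{1-\eta}{2}(v_i-\sqrt\theta z_i)^\top\\[1mm]
\eta V_i
\end{bmatrix}.
\end{equation}
This matrix is nonnegative and injective, $A_i^\top\one=v_i$, and its
first two rows have sum $(1-\eta)/2$. Therefore \eqref{e:P} becomes
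\begin{equation}
P_i=\eta\Id+(1-\eta)\big(\one v_i^\top+\theta V_i^{-1}z_iz_i^\top\big).
\end{equation}

\emph{Step 3: growth.}
Let $\lambda\in\left]0,2\right[$. On $X$, the operator
$\Id-\lambda P_i$ induces
\begin{equation}
(1-\lambda\eta)(\Id-\mu R_i),\quad\text{where}\quad
\mu=\frac{\lambda\theta(1-\eta)}{1-\lambda\eta}
\in\Big[\frac{\lambda\theta}{2},1\Big].
\end{equation}
Since $\lambda\eta\leq1/2$, we have
$(1-\lambda\eta)^{2m}\geq\exp(-4m\eta\lambda)\geq
\exp(-\omega\lambda/2)$. Moreover, by Bernoulli's inequality,
\begin{equation}
1+(\kappa-1)\mu(2-\mu)\geq1+(\kappa-1)\theta\frac{\lambda}{2}
\geq\big(1+(\kappa-1)\theta\big)^{\lambda/2}=\exp(\omega\lambda).
\end{equation}
Now fix a schedule and set $e_n=\overline{x}-x_n$, so that $Q(e_0)>0$.
As $R_i=0$ for $i\geq3$, Proposition~\ref{p:div}\ref{p:divii} gives
inductively $Q(e_{n+1})\geq\exp(\omega\lambda_n/2)Q(e_n)>0$. Hence
$Q(e_n)\geq\exp(\omega\Lambda_n/2)Q(\overline{x})$. Since $Q$ is
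majorized by a multiple of $\|\cdot\|^2$, \eqref{e:growth} follows.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item
For cyclic orders, the implication
\ref{t:1i}$\Rightarrow$\ref{t:1ii} is essentially known
\cite{Cens02,Jian03b}. The new part of Theorem~\ref{t:1} is
\eqref{e:growth}. It shows that no imbalance is too small to cause
divergence, and that neither underrelaxation, nor diminishing
parameters, nor reshuffling of the views prevents it.
\item
Unbalanced block methods can miss the solution for a simpler reason: if
$A_i=v_i^\top$, all the corrections are multiples of $\one$. For the
failure of the ordered subsets EM method without subset balance, see
\cite{Byrn98}. In \eqref{e:growth}, by contrast, the iterates are
unbounded although each view alone determines the image.
\item
Nonconvergence is also known for a nonlinear polyenergetic variant of
SART \cite{Hump15}, and for methods whose backprojector is not the
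transpose of the projector \cite{Dong19}. In \eqref{e:sart} the model
is linear and the transposes are exact, so the divergence comes from
the normalization alone.
\end{enumerate}
\end{remark}

Divergence also occurs when the entries of the matrices are the exact
lengths of the intersections of parallel rays with square pixels.

\begin{proposition}
\label{p:pixels}
Divide the square $[-1,1]^2$ of the $(t,y)$-plane into four unit
pixels. Consider three views, each made of two parallel rays at
distance $\sqrt2$, namely
\begin{equation}
t-y\in\Big\{-\frac{11}{10},\frac{9}{10}\Big\},\quad
t+y\in\Big\{\frac{11}{10},-\frac{9}{10}\Big\},\quad
7t-y\in\Big\{-\frac{27}{4},\frac{13}{4}\Big\},
\end{equation}
and let $A_1$, $A_2$, and $A_3$ be the matrices of intersection
lengths. Then the data determine the image. However, for every fixed
order of the views and every constant parameter $\lambda>0$, the SART
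sequence diverges geometrically whenever $\overline{x}-x_0$ lies
outside a certain hyperplane.
\end{proposition}
\begin{proof}
List the pixels as top left, top right, bottom left, bottom right. Up
to positive factors, the three matrices are
\begin{equation}
\begin{bmatrix}9&0&0&0\\0&1&1&9\end{bmatrix},\quad
\begin{bmatrix}0&9&0&0\\1&0&9&1\end{bmatrix},\quad
\begin{bmatrix}4&0&1&0\\0&4&0&4\end{bmatrix}.
\end{equation}
Each pixel meets exactly one ray of view $i$, and the value of $P_ie$
on that pixel is the mean of $e$ along that ray. Hence $P_i$ induces
the operator $\ell_i(\cdot)u_i$ on $\RR^4/\RR\one$, where $u_i$ is the
indicator of the pixels on the first ray and $\ell_i$ is the mean along
the first ray minus the mean along the second. We find
\begin{equation}
G=[\ell_i(u_j)]=\begin{bmatrix}
1&-1/11&10/11\\-1/11&1&-10/11\\4/5&-1/2&1
\end{bmatrix}
\quad\text{and}\quad\det G=-\frac{10}{121}.
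\end{equation}
Since $G$ is invertible, an image with zero data is constant, hence
zero. By Lemma~\ref{l:det}, the product $T$ of the operators
$\Id-\lambda P_i$ has an eigenvalue $\zeta>1$ on $\RR^4/\RR\one$, and
therefore on $\RR^4$. Take $w\neq0$ such that $T^\top w=\zeta w$. Then
$w^\top(\overline{x}-x_n)=\zeta^nw^\top(\overline{x}-x_0)$.
\end{proof}

\section{Application to fan-beam and cone-beam tomography}
\label{sec:4}

Rays issued from a point source are denser near the source, so that
divergent-beam views remain unbalanced as the mesh is refined. We now
study SART in the continuous limit.

Let $d\geq2$, let $\Omega\subset\RR^d$ be a nonempty bounded open
convex set, and let the sources $(a_i)_{i\in I}$ be distinct points
outside $\overline\Omega$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.
For $x\in\Omega$, let $C_i(x)$ be the chord of $\Omega$ on the line
through $a_i$ and $x$, let $L_i(x)$ be its length, and set
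\begin{equation}
(E_ie)(x)=\frac{1}{L_i(x)}\int_{C_i(x)}e,
\end{equation}
the integral being taken with respect to length. In polar coordinates
$x=a_i+r\vartheta$, the measure $d\mu_i=|x-a_i|^{1-d}dx$ on $\Omega$ is
$dr\,d\vartheta$. Thus $E_i$ is the conditional expectation given
$\vartheta$ with respect to $\mu_i$. As the density of $\mu_i$ is
bounded above and away from $0$, $E_i$ is bounded on every
$L^p(\Omega)$, $1\leq p\leq+\infty$. View $i$ of an object $f$ provides
$E_if$, and the continuous SART step is
\begin{equation}
\label{e:csart}
g\mapsto g+\lambda(E_if-E_ig).
\end{equation}
If $(f_n)_{n\in\NN}$ is generated by these steps under some schedule,
then $(f-f_n)_{n\in\NN}$ is an orbit of $(E_i)_{i\in I}$.

To see that \eqref{e:csart} is the limit of \eqref{e:sart}, partition
$\Omega$ into finitely many pixels, and partition the directions from
$a_i$ to $\Omega$ into finitely many detector cells. Assume that all of
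these have positive measure and diameter at most $h$. As entry $(r,j)$
of $A_i$, take the length of the intersection of a ray with pixel $j$,
integrated over cell $r$. This is the $\mu_i$-measure of the part of
pixel $j$ seen from cell $r$. On piecewise constant images, the
operator \eqref{e:P} is therefore $P_i^h=F_i^hE_i^h$, where $E_i^h$ and
$F_i^h$ are the $\mu_i$-conditional expectations given the cell and
given the pixel, respectively. They are contractions of $L^2(\mu_i)$,
and $E_i^h=E_i^hE_i$. Approximating by uniformly continuous functions
of $\vartheta$ and of $x$, we see that $E_i^h\to E_i$ and
$F_i^h\to\Id$ pointwise on $L^2(\Omega)$. Hence
\begin{equation}
\label{e:limit}
\sup_h\|P_i^h\|<+\infty\quad\text{and}\quad
(\forall e\in L^2(\Omega))\quad\lim_{h\to0}\|P_i^he-E_ie\|_2=0.
\end{equation}

The instability arises near a line which meets $\Omega$ and contains
exactly two sources. After a similarity and a relabeling, we can then
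set $k=d-1$, write points as $x=(t,y)\in\RR\times\RR^k$, and assume that
\begin{equation}
\label{e:setting}
\begin{cases}
\Omega\cap(\RR\times\{0\})=\left]-1,1\right[\times\{0\},\\
a_1=(t_1,0)\;\text{and}\;a_2=(t_2,0),\\
a_i\notin\RR\times\{0\}\;\text{for}\;i\geq3.
\end{cases}
\end{equation}
Note that $|t_1|>1$ and $|t_2|>1$. Let $\widehat t$ be the point of
$[-1,1]$ nearest to $t$, and set $r_i(t)=|t-t_i|$ for $i\in\{1,2\}$.
For $\varphi\in C([-1,1])$ and $s\in\RR$, set
$\av\varphi=\frac12\int_{-1}^1\varphi$,
\begin{equation}
\label{e:SR}
(S_s\varphi)(t,y)=|y|^{-s}\varphi(\widehat t\,),\quad\text{and}\quad
R_{i,s}\varphi=
\begin{cases}
\av(r_i^{-s}\varphi)\,r_i^s,&\text{if}\;i\in\{1,2\};\\
0,&\text{if}\;i\geq3.
\end{cases}
\end{equation}
The operators $R_{1,s}$ and $R_{2,s}$ are projections of rank one.
Since $r_2/r_1$ is not constant on $[-1,1]$, the Cauchy--Schwarz
inequality gives
\begin{equation}
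\label{e:ks}
(\forall s\neq0)\quad
\kappa_s=\sqrt{\av\big((r_2/r_1)^s\big)\av\big((r_1/r_2)^s\big)}>1.
\end{equation}
In view of Remark~\ref{r:scale}, Proposition~\ref{p:div} applies to
them with $\kappa=\kappa_s$. The next lemma shows that, up to a less
singular term, $E_i$ acts on $S_s\varphi$ as $R_{i,s}$ acts on
$\varphi$.

\begin{lemma}
\label{l:sing}
Suppose that \eqref{e:setting} holds and set $q=2+1/d$. Then there
exists $M>0$ such that, for all $i\in I$, $s\in[0,k/2]$, and
$\varphi\in C([-1,1])$,
\begin{equation}
\|E_iS_s\varphi-S_sR_{i,s}\varphi\|_q\leq M\|\varphi\|_\infty.
\end{equation}
\end{lemma}
\begin{proof}
The letter $C$ denotes constants which depend only on $\Omega$ and the
sources. The Minkowski gauge $\gamma_\Omega$ of $\Omega$ is Lipschitz,
say with constant $K$. We have $\Omega=\{\gamma_\Omega<1\}$ and
$\gamma_\Omega(t,0)=|t|$. Hence
\begin{equation}
\label{e:gauge}
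\{|t|<1-K|y|\}\subset\Omega\subset\{|t|<1+K|y|\}.
\end{equation}
Moreover, $\Omega$ contains the open ball with center $x\in\Omega$ and
radius $(1-\gamma_\Omega(x))/K$, so that
\begin{equation}
\label{e:length}
L_i(t,y)\geq(1-|t|-K|y|)/K.
\end{equation}

\emph{Case 1: $i\in\{1,2\}$.} Let $x=(t,y)\in\Omega$ with $y\neq0$. We
claim that
\begin{equation}
\label{e:pointwise}
|(E_iS_s\varphi-S_sR_{i,s}\varphi)(x)|
\leq C|y|^{1-s}\|\varphi\|_\infty.
\end{equation}
Every $x'=(t',y')\in C_i(x)$ satisfies $y'=y|x'-a_i|/|x-a_i|$, whence
$|y|/C\leq|y'|\leq C|y|$. Both terms in \eqref{e:pointwise} are thus at
most $C|y|^{-s}\|\varphi\|_\infty$ in absolute value, and it is enough
to treat small $|y|$. By \eqref{e:gauge}, the first coordinate then
stays away from $t_i$ on $C_i(x)$, and
\begin{equation}
\label{e:chord}
C_i(x)=\Big\{\Big(\tau,\frac{r_i(\tau)}{r_i(t)}\,y\Big)
\;\Big|\;\tau\in J_x\Big\},
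\end{equation}
where $J_x$ is an interval whose endpoints are within $C|y|$ of $-1$
and $1$. This parametrization is affine. Therefore
\begin{equation}
(E_iS_s\varphi)(x)=|y|^{-s}\,\frac{r_i(t)^s}{|J_x|}
\int_{J_x}r_i(\tau)^{-s}\varphi(\widehat\tau)\,d\tau.
\end{equation}
We also have $|t-\widehat t\,|\leq K|y|$. Replacing $J_x$ by $[-1,1]$
and $t$ by $\widehat t$ thus changes the right-hand side by at most
$C|y|^{1-s}\|\varphi\|_\infty$, and turns it into
$(S_sR_{i,s}\varphi)(x)$. This proves \eqref{e:pointwise}. Finally,
$|y|^{1-s}\leq C|y|^{1-k/2}$ on $\Omega$, and the latter function lies
in $L^q(\Omega)$ because $(k/2-1)q<k$.

\emph{Case 2: $i\geq3$.} Write $a_i=(t_i,y_i)$, where $y_i\neq0$. For
$\delta\in\left]0,1\right]$, set
$Z_\delta=\{(t,y)\in\Omega\mid|y|<\delta\}$. Every line through $a_i$
meets $Z_\delta$ in a set of length at most $C\delta$. For
$\delta>|y_i|/2$, this holds because $\Omega$ is bounded. For
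$\delta\leq|y_i|/2$, a line through $a_i$ with unit direction
$(\vartheta',\vartheta'')\in\RR\times\RR^k$ can meet $Z_\delta$ only if
$|\vartheta''|\sup_{x\in\Omega}|x-a_i|\geq|y_i|/2$, and the
intersection then has length at most $2\delta/|\vartheta''|$.
Consequently,
\begin{equation}
0\leq E_i1_{Z_\delta}\leq\min\{1,C\delta/L_i\}.
\end{equation}
The volume of $Z_\delta$ is at most $C\delta^k$. By \eqref{e:length},
$E_i1_{Z_\delta}\leq C\sqrt\delta$ on the part of $Z_\delta$ where
$|t|\leq1-K\delta-\sqrt\delta$. By \eqref{e:gauge}, the rest of
$Z_\delta$ has volume at most $C\delta^{k+1/2}$. Since $E_i$ is an
orthogonal projection in $L^2(\mu_i)$, we obtain
\begin{equation}
\int_\Omega(E_i1_{Z_\delta})^q\,d\mu_i
\leq\int_\Omega(E_i1_{Z_\delta})^2\,d\mu_i
=\int_{Z_\delta}E_i1_{Z_\delta}\,d\mu_i\leq C\delta^{k+1/2}.
\end{equation}
Now $|y|^{-s}\leq1+\sum_{j\in\NN}2^{(j+1)k/2}1_{Z_{2^{-j}}}$ on
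$\Omega$, and $E_i$ preserves order. Hence
\begin{equation}
\|E_iS_s\varphi\|_q\leq C\|\varphi\|_\infty
\Big(1+\sum_{j\in\NN}2^{jk/2-j(k+1/2)/q}\Big).
\end{equation}
The series converges because $q<2+1/k$.
\end{proof}

The behavior of \eqref{e:csart} can now be related to the position of
the sources.

\begin{theorem}
\label{t:2}
Let $(f_n)_{n\in\NN}$ denote the sequence generated by \eqref{e:csart}
for an object $f$.
\begin{enumerate}
\item
\label{t:2i}
Suppose that the sources lie in an affine hyperplane disjoint from
$\overline\Omega$. Then, for all $f$ and $f_0$ in $L^2(\Omega)$ and
every schedule, $(f_n)_{n\in\NN}$ converges in $L^2(\Omega)$ to a
function which has the same data as $f$.
\item
\label{t:2ii}
Suppose that some line which meets $\Omega$ contains exactly two
sources. Then there exist $c>0$ and a positive object
$f\in L^2(\Omega)$, continuous off that line, such that, for every
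$f_0\in L^\infty(\Omega)$ and every schedule,
\begin{equation}
\|f-f_n\|_2\geq\exp(c\Lambda_n)
\quad\text{for all sufficiently large}\;n.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:2i}: Let $H$ be the hyperplane, let $w$ be a unit normal to it,
and set $d\nu=\operatorname{dist}(x,H)^{1-d}dx$ on $\Omega$. The norm
of $L^2(\nu)$ is equivalent to $\|\cdot\|_2$. For every $i\in I$, we
have $\operatorname{dist}(a_i+r\vartheta,H)=r|w^\top\vartheta|$, and so
$d\nu=|w^\top\vartheta|^{1-d}d\mu_i$. This density depends only on
$\vartheta$. Hence $E_i$ is also the conditional expectation given
$\vartheta$ with respect to $\nu$. Thus all the operators
$(E_i)_{i\in I}$ are orthogonal projections in $L^2(\nu)$, and
Proposition~\ref{p:conv} applies.

\ref{t:2ii}: We assume \eqref{e:setting}.

\emph{Step 1: the exponent.}
Take $q$ and $M$ from Lemma~\ref{l:sing}. Enlarge $M$ so that it also
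bounds the norms of the operators $E_i$ on $L^q(\Omega)$ and $R_{i,s}$
on $C([-1,1])$, for all $i\in I$ and $s\in[0,k/2]$. By \eqref{e:ks} and
continuity, $\kappa_*=\min_{k/4\leq s\leq k/2}\kappa_s>1$. Set
\begin{equation}
B=2mM,\quad\chi=k\Big(\frac12-\frac1q\Big),\quad\text{and}\quad
\omega=\frac14\ln\big(1+2\varepsilon(\kappa_*-1)\big).
\end{equation}
These positive numbers do not depend on $s$. We can therefore fix
$s\in\left[k/4,k/2\right[$ such that
\begin{equation}
\label{e:s}
\Big(\frac k2-s\Big)\frac{B}{\chi}\leq\frac\omega2.
\end{equation}

\emph{Step 2: the object.}
Set $u_1=r_1^s$, $u_2=\sigma r_2^s$, and
$\ell_i(\varphi)=\av(\varphi/u_i)$, where $\sigma>0$ is chosen as in
Remark~\ref{r:scale}. Then $R_{i,s}=\ell_i(\cdot)u_i$ for
$i\in\{1,2\}$, and \eqref{e:kappa} holds with $\kappa=\kappa_s$. Let
$Q$ be the form of Proposition~\ref{p:div}. The function $\xi=u_2/u_1$
is continuous and nonconstant on $[-1,1]$, and
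$\av\xi=\av(1/\xi)=\kappa_s$. Hence $\xi+1/\xi$ is nonconstant with
mean $2\kappa_s$, and it exceeds $2\kappa_s$ at some point
$t_*\in\left]-1,1\right[$. For $\psi_j(t)=\exp(-j(t-t_*)^2)$, we have
$\ell_1(\psi_j)/\ell_2(\psi_j)\to\xi(t_*)$ as $j\to+\infty$, and thus
\begin{equation}
\frac{Q(\psi_j)}{\ell_1(\psi_j)\ell_2(\psi_j)}
\to\xi(t_*)+\frac{1}{\xi(t_*)}-2\kappa_s>0.
\end{equation}
Fix $j$ such that $\varphi_0=\psi_j$ satisfies $Q(\varphi_0)>0$, and
set $f=S_s\varphi_0$. This function is positive and continuous off the
line, and it belongs to $L^2(\Omega)$ because $2s<k$.

\emph{Step 3: the singular part grows.}
Fix a schedule and let $(\varphi_n)_{n\in\NN}$ be the orbit of
$(R_{i,s})_{i\in I}$ starting at $\varphi_0$.
Proposition~\ref{p:div}\ref{p:divii} and Bernoulli's inequality give
inductively
\begin{equation}
\label{e:Qgrowth}
Q(\varphi_{n+1})\geq\big(1+\varepsilon(\kappa_*-1)\lambda_n\big)
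Q(\varphi_n)\geq\exp(2\omega\lambda_n)Q(\varphi_n)>0.
\end{equation}
The orbit lies in the span of $\{\varphi_0,u_1,u_2\}$. This is a
finite-dimensional space of real analytic functions, so
$\|\cdot\|_{L^2(-1/2,1/2)}$ is a norm on it, and a multiple of its
square majorizes $Q$. Hence there exists $c_1>0$ such that
\begin{equation}
\label{e:main}
(\forall n\in\NN)\quad
\|\varphi_n\|_{L^2(-1/2,1/2)}\geq c_1\exp(\omega\Lambda_n).
\end{equation}

\emph{Step 4: the remainder.}
Let $\varphi\in C([-1,1])$, $w\in L^q(\Omega)$, $i\in I$, and
$\lambda>0$. Then
$(\Id-\lambda E_i)(S_s\varphi+w)=S_s\varphi'+w'$, where
\begin{equation}
\varphi'=\varphi-\lambda R_{i,s}\varphi\quad\text{and}\quad
w'=w-\lambda E_iw-\lambda(E_iS_s\varphi-S_sR_{i,s}\varphi).
\end{equation}
By the choice of $M$,
$\|\varphi'\|_\infty+\|w'\|_q\leq
(1+2M\lambda)(\|\varphi\|_\infty+\|w\|_q)$.
Starting from $w_0=-f_0\in L^q(\Omega)$, we deduce that
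\begin{equation}
\label{e:rem}
f-f_n=S_s\varphi_n+w_n,\quad\text{where}\quad
\|w_n\|_q\leq(1+\|f_0\|_q)\exp(B\Lambda_n).
\end{equation}

\emph{Step 5: localization.}
Set $\delta_n=\exp(-B\Lambda_n/\chi)$ and
$\Gamma_n=\left]-1/2,1/2\right[\times\{|y|<\delta_n\}$. By
\eqref{e:gauge}, $\Gamma_n\subset\Omega$ for large $n$. For such $n$,
H\"older's inequality and \eqref{e:rem} yield a constant $C$ such that
\begin{equation}
\|w_n\|_{L^2(\Gamma_n)}\leq C\delta_n^\chi\|w_n\|_q
\leq C(1+\|f_0\|_q).
\end{equation}
On the other hand, by \eqref{e:main} and \eqref{e:s}, there exists
$c_2>0$ such that
\begin{equation}
\|S_s\varphi_n\|_{L^2(\Gamma_n)}
=c_2\delta_n^{k/2-s}\|\varphi_n\|_{L^2(-1/2,1/2)}
\geq c_1c_2\exp(\omega\Lambda_n/2).
\end{equation}
Since $\Lambda_n\to+\infty$, the conclusion holds with $c=\omega/3$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item
Let $\Omega$ be a ball of radius $\rho$ in $\RR^2$ or $\RR^3$, and let
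the sources be equally spaced on a concentric circle of radius
$R>\rho$. A line contains at most two of them. Hence
Theorem~\ref{t:2}\ref{t:2ii} applies for every even $m$, and for every
odd $m$ such that $R\sin(\pi/(2m))<\rho$.
\item
For $m=2$, the theorem decides every case except that of a tangent
line. Indeed, a line disjoint from $\overline\Omega$ lies in a
hyperplane disjoint from $\overline\Omega$.
\item
The classical Kaczmarz method for the divergent-beam transform
\cite{Hama80} (see also \cite{Mare18}) uses, in place of $E_i$, the
operator $e\mapsto p_iE_ie/E_ip_i$, where $p_i=|\cdot-a_i|^{1-d}$. This
is an orthogonal projection in $L^2(\Omega)$, so that method converges
for all source positions. Dividing by the column sums removes the
factor $p_i$, and Theorem~\ref{t:2}\ref{t:2ii} shows that convergence
is lost with it.
\end{enumerate}
\end{remark}

As a consequence, discrete SART admits no stability estimate which is
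uniform in the mesh.

\begin{corollary}
\label{c:mesh}
In the setting of Theorem~\ref{t:2}\ref{t:2ii}, fix a schedule. Let
$f^h$ be the positive image formed by the pixel means of $f$, and let
$(f_n^h)_{n\in\NN}$ be the discrete SART sequence for the exact data of
$f^h$, with $f_0^h=0$. Then $\|f^h\|_2\leq\|f\|_2$ and, for all
sufficiently large $n$,
\begin{equation}
\lim_{h\to0}\|f^h-f_n^h\|_2\geq\exp(c\Lambda_n).
\end{equation}
\end{corollary}
\begin{proof}
The image $f^h$ is an orthogonal projection of $f$, and $f^h\to f$ in
$L^2(\Omega)$. Since $(f^h-f_n^h)_{n\in\NN}$ is an orbit of
$(P_i^h)_{i\in I}$, \eqref{e:limit} shows that, for every $n$,
$f^h-f_n^h\to f-f_n$, where $f_0=0$.
\end{proof}

The same mechanism acts on the derivatives of the reconstructions of a
smooth object.

\begin{proposition}
\label{p:smooth}
Let $\Omega$ be the open unit disc of $\RR^2$, let $m=2$, and let
$a_1=(-R,0)$ and $a_2=(R,0)$, where $R>1$. Let $f(t,y)=1+ty$ and
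$f_0=0$. Then there exists $c>0$ such that, for every schedule,
\begin{equation}
(\forall n\in\NN)\quad
\sup_{|t|<1}|\partial_y(f-f_n)(t,0)|\geq c\exp(c\Lambda_n).
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $e(t,y)=b+y\varphi(t)+O(y^2)$ uniformly on $\Omega$, where
$b\in\RR$ and $\varphi\in C([-1,1])$. Averaging over the chord
\eqref{e:chord} gives
$(E_ie)(t,y)=b+y(R_{i,-1}\varphi)(t)+O(y^2)$ uniformly on $\Omega$. By
induction, the derivatives $\varphi_n=\partial_y(f-f_n)(\cdot,0)$ exist
and form the orbit of $(R_{1,-1},R_{2,-1})$ starting at
$\varphi_0(t)=t$. Set $u_i=1/r_i$ and
$\ell_i(\varphi)=\av(r_i\varphi)$. By symmetry and \eqref{e:ks},
\eqref{e:kappa} holds with $\kappa=\kappa_{-1}$. Since
$\ell_1(\varphi_0)=1/3=-\ell_2(\varphi_0)$, we have
$Q(\varphi_0)=2(1+\kappa)/9>0$. As in \eqref{e:Qgrowth}, there exists
$\omega>0$, independent of the schedule, such that
$Q(\varphi_n)\geq\exp(2\omega\Lambda_n)Q(\varphi_0)$. It remains to
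note that $Q$ is majorized by a multiple of $\|\cdot\|_\infty^2$.
\end{proof}

\begin{remark}
The object in Theorem~\ref{t:2}\ref{t:2ii} is unbounded. We do not know
whether \eqref{e:csart} can be unbounded in $L^2(\Omega)$ when $f$ and
$f_0$ are bounded. Likewise, Corollary~\ref{c:mesh} concerns error
amplification under mesh refinement. Unlike Theorem~\ref{t:1} and
Proposition~\ref{p:pixels}, it does not assert divergence for a fixed
matrix.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Ande84}
A. H. Andersen and A. C. Kak,
Simultaneous algebraic reconstruction technique (SART): A superior
implementation of the ART algorithm,
\emph{Ultrason. Imaging}, vol. 6, pp. 81--94, 1984.

\bibitem{Byrn98}
C. L. Byrne,
Accelerating the EMML algorithm and related iterative algorithms by
rescaled block-iterative methods,
\emph{IEEE Trans. Image Process.}, vol. 7, pp. 100--109, 1998.

\bibitem{Cens02}
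Y. Censor and T. Elfving,
Block-iterative algorithms with diagonally scaled oblique projections
for the linear feasibility problem,
\emph{SIAM J. Matrix Anal. Appl.}, vol. 24, pp. 40--58, 2002.

\bibitem{Comb15}
P. L. Combettes and I. Yamada,
Compositions and convex combinations of averaged nonexpansive
operators,
\emph{J. Math. Anal. Appl.}, vol. 425, pp. 55--70, 2015.

\bibitem{Dong19}
Y. Dong, P. C. Hansen, M. E. Hochstenbach, and N. A. B. Riis,
Fixing nonconvergence of algebraic iterative reconstruction with an
unmatched backprojector,
\emph{SIAM J. Sci. Comput.}, vol. 41, pp. A1822--A1839, 2019.

\bibitem{Hama80}
C. Hamaker, K. T. Smith, D. C. Solmon, and S. L. Wagner,
The divergent beam X-ray transform,
\emph{Rocky Mountain J. Math.}, vol. 10, pp. 253--283, 1980.

\bibitem{Huds94}
H. M. Hudson and R. S. Larkin,
Accelerated image reconstruction using ordered subsets of projection
data,
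\emph{IEEE Trans. Med. Imaging}, vol. 13, pp. 601--609, 1994.

\bibitem{Hump15}
T. Humphries,
Convergence analysis of a polyenergetic SART algorithm,
arXiv:1501.01337, 2015.

\bibitem{Jian03a}
M. Jiang and G. Wang,
Convergence of the simultaneous algebraic reconstruction technique
(SART),
\emph{IEEE Trans. Image Process.}, vol. 12, pp. 957--961, 2003.

\bibitem{Jian03b}
M. Jiang and G. Wang,
Convergence studies on iterative algorithms for image reconstruction,
\emph{IEEE Trans. Med. Imaging}, vol. 22, pp. 569--579, 2003.

\bibitem{Mare18}
S. Maretzke,
Generalized SART methods for tomographic imaging,
arXiv:1803.04726, 2018.

\bibitem{Muel99}
K. Mueller, R. Yagel, and J. J. Wheller,
Anti-aliased three-dimensional cone-beam reconstruction of
low-contrast objects with algebraic methods,
\emph{IEEE Trans. Med. Imaging}, vol. 18, pp. 519--537, 1999.

\bibitem{Ostr54}
A. M. Ostrowski,
On the linear iteration procedures for symmetric matrices,
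\emph{Rend. Mat. Appl.}, vol. 14, pp. 140--163, 1954.

\bibitem{Reic49}
E. Reich,
On the convergence of the classical iterative method of solving linear
simultaneous equations,
\emph{Ann. Math. Statist.}, vol. 20, pp. 448--451, 1949.

\bibitem{Saka95}
M. Sakai,
Strong convergence of infinite products of orthogonal projections in
Hilbert space,
\emph{Appl. Anal.}, vol. 59, pp. 109--120, 1995.

\bibitem{Wang04}
G. Wang and M. Jiang,
Ordered-subset simultaneous algebraic reconstruction techniques
(OS-SART),
\emph{J. X-Ray Sci. Technol.}, vol. 12, pp. 169--177, 2004.

\end{thebibliography}

\end{document}
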